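\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumerate}

\def\calL{{\mathcal{L}}}
\def\calH{{\mathcal{H}}}
\def\calM{{\mathcal{M}}}
\def\calW{{\mathcal{W}}}
\def\calG{{\mathcal{G}}}
\def\calK{{\mathcal{K}}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\abar{\overline{a}}
\def\bbar{\overline{b}}
\def\cbar{\overline{c}}
\def\gbar{\overline{g}}
\def\xbar{\overline{x}}
\def\ybar{\overline{y}}
\def\zbar{\overline{z}}
\def\phi{\varphi}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Stab{{\rm Stab}}
\def\lev{{\rm lev}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

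\title{Jumps in speeds of hereditary properties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite field $\F_q$ and a finite relational language $\calL$. A \emph{hereditary linear $\calL$-property} is a class of $\calL$-structures on finite $\F_q$-vector spaces which is closed under linear isomorphism and restriction to subspaces. Its \emph{speed} counts its members on $\F_q^n$. We prove that every such speed is eventually a polynomial in $q^n$, or equals $q^{(1-1/k)n^2/2+O(n)}$ for an integer $k\geq 2$, or is at least $q^{(1-o(1))n^2/2}$. The first two cases occur exactly when every member is determined by a flag of bounded length and boundedly many vectors and linear functionals, and such properties have finitely many minimal forbidden substructures. There are no other jumps on this scale: in arity three, $n^{-2}\log_q$ of the speed can converge to any real number $\geq 1/2$, or oscillate between any two. The results apply in particular to subspace-hereditary properties of Boolean functions and of binary matroids. The proof combines a calculus of transvections on indiscernible sequences with local stability theory.
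\end{abstract}

\maketitle

\section{Introduction}

The speed of a hereditary class $\calH$ of finite structures counts its members on the set $[n]=\{1,\ldots,n\}$. Scheinerman and Zito \cite{SZ} found that the speeds of hereditary classes of graphs lie in separated ranges, and Balogh, Bollob\'as and Weinreich \cite{BBW1,BBW2} described the lower ranges in detail. Laskowski and Terry then showed that the same description is valid in every arity.

\begin{Theorem}[\cite{LT}; \cite{BBW1} for graphs]\label{thm:sets}
The speed of a hereditary class of finite structures in a finite relational language has one of the following forms.
\begin{enumerate}
\item For large $n$ it equals $\sum_{i=1}^k p_i(n)i^n$, where the $p_i$ are rational polynomials.
\item It equals $(n!)^{1-1/k+o(1)}$ for an integer $k\geq 2$.
\item It is at least $(n!)^{1-o(1)}$.
\end{enumerate}
\end{Theorem}

This paper solves the corresponding problem when sets are replaced by vector spaces over a finite field $\F=\F_q$. Let $\calL$ be a finite set of relation symbols. A \emph{linear $\calL$-structure} is an $\calL$-structure whose universe is an $\F$-vector space. The relations are arbitrary and need not respect the linear operations in any way. Isomorphisms are required to be linear, and substructures are induced on subspaces. A \emph{hereditary linear $\calL$-property} is a class $\calH$ of finite linear $\calL$-structures closed under isomorphisms and substructures. We write $\calH_n$ for the set of its members with universe $\F^n$, and call $n\mapsto|\calH_n|$ its \emph{speed}.

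When $\calL$ is unary these are the subspace-hereditary linear-invariant properties of functions, which are central in algebraic property testing \cite{BGS,KS,TZ}. They include the hereditary properties of binary matroids, whose speeds on the scale $2^{\Theta(2^n)}$ are treated by Grosser, Hatami, Nelson and Norin \cite{GHNN}. Hereditary properties of structures on affine or projective spaces are also special cases. For a model theorist, these are the geometries left over by Theorem \ref{thm:sets}: the geometry of an $\aleph_0$-categorical strictly minimal set is either trivial, or affine or projective over a finite field \cite{CHL}. We know of no earlier description of the slow speeds in this setting, even for Boolean functions. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $\calH$ be a hereditary linear $\calL$-property over $\F_q$. Then exactly one of the following holds.
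\begin{enumerate}
\item There is a rational polynomial $P$ with $|\calH_n|=P(q^n)$ for all large $n$.
\item There is an integer $k\geq 2$ with $|\calH_n|=q^{(1-\frac1k)n^2/2+O(n)}$.
\item $|\calH_n|\geq q^{(1-o(1))n^2/2}$.
\end{enumerate}
\end{Theorem}

The number $[n]_q!$ of complete flags in $\F_q^n$ is $q^{n^2/2+O(n)}$. So cases (2) and (3) are those of Theorem \ref{thm:sets} with $n!$ replaced by $[n]_q!$. Note that (3) is a bound for all large $n$. No speed can oscillate across one of these jumps.

We also determine the structure of the properties in cases (1) and (2).

\begin{Definition}\label{def:frame}
A \emph{$(k,t)$-frame} on a vector space $M$ consists of a chain of subspaces $V_0\leq V_1\leq\cdots\leq V_k=M$ and a linear map $\pi:M\to\F^t$ which is injective on $V_0$. The \emph{profile} of a tuple $\xbar$ from $M$ records $\pi(\xbar)$, and records which linear combinations of $\xbar$ lie in which $V_i$. A linear $\calL$-structure on $M$ is \emph{determined by} the frame if, for each $R\in\calL$, the truth of $R(\xbar)$ depends only on the profile of $\xbar$. We call $\calH$ \emph{$k$-flagged} if there is $t$ such that every member of $\calH$ is determined by a $(k,t)$-frame.
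\end{Definition}

\begin{Theorem}\label{thm:structure}
A hereditary linear $\calL$-property $\calH$ falls under case (1) or (2) of Theorem \ref{thm:main} if and only if it is $k$-flagged for some $k\geq1$. The least such $k$ is $1$ in case (1), and is the integer $k$ in case (2). In these cases $\calH$ has only finitely many minimal forbidden substructures, up to isomorphism.
\end{Theorem}

For instance, suppose a subspace-hereditary linear-invariant property of functions $\F_q^n\to\{0,1\}$ has at most $q^{(1/4-\epsilon)n^2}$ members for infinitely many $n$, where $\epsilon>0$. Then there is $t$ such that every member agrees, outside at most $q^t$ points, with a function of $t$ linear functionals.

Our last theorem shows that Theorem \ref{thm:main} lists all the jumps on the scale $q^{\Theta(n^2)}$ which are valid in every language.

\begin{Theorem}\label{thm:sharp}
Every $k\geq 2$ occurs in case (2), already for one unary relation. For all real numbers $1/2\leq\alpha\leq\beta$ there is a hereditary linear property $\calH$, in a language of arity three, with
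$$
\liminf_{n\to\infty}\frac{\log_q|\calH_n|}{n^2}=\alpha\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\log_q|\calH_n|}{n^2}=\beta.
$$
\end{Theorem}

Although Theorems \ref{thm:sets} and \ref{thm:main} have the same shape, they hold for different reasons. In \cite{LT} the integer $k$ is the size of a component, and the dividing line is mutual algebraicity. Here $k$ is the length of a flag, and addition itself is not mutually algebraic. The difficulty is to extract subspaces from relations about which only a count is known. The argument has to use the exact constant $1/2$, since quadratic forms, pairs of subspaces and complete flags all give properties of speed $q^{n^2/2+O(n)}$.

We start from the observation that a small speed forces large automorphism groups. Known results on finite linear groups \cite{Asch,JP,Lieb} then supply many transvections. This step depends on the classification of finite simple groups. The transvections are available only in certain dimensions, and they need not extend to larger structures. The main new step, Lemma \ref{lem:short}, turns them into automorphisms of the span of an infinite indiscernible sequence. From this we deduce that all quantifier-free formulas are stable. An adaptation of the stabilizer argument of Hrushovski and Pillay \cite{HP} then shows that every relation is a Boolean combination of cosets. The plan of analysing infinite models and returning to finite ones by compactness is taken from \cite{LT}. The hypergraph classes used for Theorem \ref{thm:sharp} are of the kind used for oscillation in \cite{BBW2,LT}.

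Two questions are left open. Our proof gives no explicit error term in case (3), whereas for graphs the corresponding threshold is exactly the Bell number \cite{BBW3}.

\begin{Problem}
Find the minimal properties in case (3). Is their speed always at least $q^{n^2/2-O(n)}$?
\end{Problem}

The examples with exponent above $1/2$ in Theorem \ref{thm:sharp} use a ternary relation.

\begin{Question}
Which limits $\lim n^{-2}\log_q|\calH_n|$ between $1/2$ and $1$ occur when $\calL$ is unary?
\end{Question}

\subsection{Notation and outline}

Section \ref{sec:flag} counts flagged properties, and Section \ref{sec:groups} contains the group theory. Section \ref{sec:line} analyses the infinite models of a property which is not in case (3). Theorems \ref{thm:main} and \ref{thm:structure} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:above}.

Throughout, $\calH$ is a hereditary linear $\calL$-property, $r\geq1$ bounds the arities in $\calL$, and $\N=\{1,2,\ldots\}$. Implied constants may depend on $q$, $\calL$ and $\calH$. The universe of a structure $\calM$ is $M$. A \emph{linear form} is an expression $\ell(\xbar)=\sum\lambda_ix_i$ with $\lambda_i\in\F$, whose variables range over vectors. A \emph{functional} is a linear map to $\F$.

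We regard linear $\calL$-structures as first-order structures in the union of $\calL$ and the language of $\F$-vector spaces. Those whose finite substructures all lie in $\calH$ are the models of a universal theory $T_\calH$. \emph{Formulas, types, definable sets and indiscernibility are always meant in the quantifier-free sense}, and definable sets may use parameters. A type over $M$ is required to be finitely satisfiable in $\calM$.

A \emph{$k$-step flag} in $V$ is a chain $0=V_0\leq\cdots\leq V_k=V$. The number of these in $\F^n$ with $\dim V_i/V_{i-1}=d_i$ lies between $q^e$ and $4^kq^e$, where $e=\sum_{i<j}d_id_j$. Hence for fixed $k$,
\begin{equation}\label{eq:flags}
\text{the number of $k$-step flags in $\F^n$ is }q^{(1-\frac1k)n^2/2+O(n)},
\end{equation}
and the same estimate holds if all inclusions are required to be strict.

\section{Flagged properties and Case 1}\label{sec:flag}

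In this section we prove the easier direction of Theorem \ref{thm:structure}, and obtain the exact formula in case (1). A structure determined by a frame is specified by the frame and a \emph{rule}, which says for each $R\in\calL$ on which profiles $R$ holds. For fixed $k$ and $t$ there are finitely many rules.

\begin{Lemma}\label{lem:upper}
If $\calH$ is $k$-flagged, then $|\calH_n|\leq q^{(1-\frac1k)n^2/2+O(n)}$.
\end{Lemma}
\begin{proof}
There are at most $q^{tn}$ choices for each of $\pi$ and $V_0$. The choices for $V_1,\ldots,V_{k-1}$ are bounded by (\ref{eq:flags}), and there are $O(1)$ rules.
\end{proof}

\begin{Proposition}\label{prop:poly}
If $\calH$ is $1$-flagged, then $|\calH_n|$ is a rational polynomial in $q^n$ for all large $n$.
\end{Proposition}
\begin{proof}
Let every member be determined by a $(1,t)$-frame, and let $n\geq 3t+r$. A \emph{marking} of $\F^n$ is a pair of linear maps $\iota:\F^t\to\F^n$ and $\rho:\F^n\to\F^t$ with $\rho\iota={\rm id}$. The group $\GL_n(q)$ is transitive on markings, and their number is a polynomial $P_0(q^n)$. The standard marking comes from $\F^n=\F^t\oplus\F^{n-t}$, and its stabilizer is $\GL_{n-t}(q)$. Call a marking \emph{valid} for $\calM\in\calH_n$ if its stabilizer is contained in $\Aut(\calM)$, and let $\nu(\calM)$ be the number of valid markings.

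Given a frame determining $\calM$, choose a decomposition $\F^n=B\oplus C$ with $V_0\leq B$, $\dim B=t$ and $C\leq\ker\pi$. Then $1_B\times\GL(C)$ preserves profiles, so $\nu(\calM)\geq1$. Let $\calK_n$ be the set of $\calM\in\calH_n$ for which the standard marking is valid. Give each pair consisting of a structure $\calM$ and a valid marking the weight $1/\nu(\calM)$. Summing the weights in two ways,
\begin{equation}\label{eq:double}
|\calH_n|=P_0(q^n)\sum_{\calM\in\calK_n}\frac1{\nu(\calM)}.
\end{equation}
Restriction $\calK_{n+1}\to\calK_n$ is injective, because $\GL_{n+1-t}(q)$ can move any $r$-tuple into $\F^n$. It is therefore bijective for large $n$. Fix a sequence $\calM_n\in\calK_n$, for large $n$, which is compatible with restriction.

The valid markings for $\calM_n$ form a union of orbits of $\GL_{n-t}(q)$. A marking is given by $t$ vectors and $t$ functionals. Its orbit is determined by their $\F^t$-components together with three pieces of data about their $\F^{n-t}$-components: the linear relations among the vectors, the linear relations among the functionals, and the matrix of pairings. Since $n\geq3t$, extension by zero identifies the orbits in dimensions $n$ and $n+1$. If the vectors, the functionals and the matrix have ranks $d$, $d'$ and $e$ respectively, then the orbit has size
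$$
\prod_{i=0}^{d-1}(q^{n-t}-q^i)\cdot q^{(n-t-d)e}\cdot\prod_{i=0}^{d'-e-1}(q^{n-t-d}-q^i),
$$
which is a polynomial in $q^n$. If the extension by zero of a marking is valid for $\calM_{n+1}$, then the marking is valid for $\calM_n$. So the set of valid orbits is eventually constant, and $\nu(\calM_n)$ is eventually a polynomial in $q^n$.

By (\ref{eq:double}), for large $n$ we have $|\calH_n|=P(q^n)+E(q^n)$, where $P$ is a rational polynomial and $E$ is a rational function tending to $0$ at infinity. The numbers $E(q^n)$ have bounded denominators, so they vanish for large $n$.
\end{proof}

\begin{Lemma}\label{lem:wqo}
Fix $k$ and $t$. In any infinite sequence of finite structures determined by $(k,t)$-frames, some term embeds in a later term.
\end{Lemma}
\begin{proof}
Given a frame on $M$, put $C_i=V_i\cap\ker\pi$, so that $C_0=0$, and put $d_i=\dim C_i/C_{i-1}$. Choose a linear section $\sigma:\pi(M)\to M$ of $\pi$ with $\sigma\pi(V_i)\leq V_i$ for all $i$. Then $V_i=\sigma\pi(V_i)\oplus C_i$. By the pigeonhole principle and Dickson's lemma, there are a term $\calM$ and a later term $\calM'$ with the same rule, the same subspaces $\pi(V_i)$, and $d_i\leq d_i'$ for all $i$. The decomposition gives an injective linear map $f:M\to M'$ with $\pi'f=\pi$ and $f^{-1}(V_i')=V_i$. It preserves profiles, so it is an embedding.
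\end{proof}

\section{Large groups of linear maps}\label{sec:groups}

We show here that a subgroup of $\GL_n(q)$ which is substantially larger than $q^{n^2/2}$ contains a naturally embedded special linear group of dimension proportional to $n$. Two known results are used.

\begin{Fact}[\cite{Asch,Lieb}]\label{fact:irred}
There is $c=c(q)$ such that every irreducible subgroup of $\GL_d(q)$ which does not contain $\SL_d(q)$ has order at most $q^{d^2/2+cd}$.
\end{Fact}

Indeed, by Aschbacher's theorem such a group either lies in a geometric subgroup of one of the classes $\mathcal C_2,\ldots,\mathcal C_8$, whose orders satisfy this bound, or belongs to the almost simple class. In the latter case Liebeck's theorem bounds its order modulo scalars by $\max\{q^{3d},(d+2)!\}$. See also \cite[Chapters 4 and 5]{KL}.

\begin{Fact}[\cite{JP}]\label{fact:H1}
If $E=\F_q^d$ and $d\geq5$, then $H^1(\SL(E),E)=H^1(\SL(E),E^*)=0$.
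\end{Fact}

We use Fact \ref{fact:H1} in the following form.
\begin{itemize}
\item[$(*)$] Let $X$ be a direct sum of copies of $E$, or of copies of $E^*$. If $N\leq X\rtimes\SL(E)$ projects onto $\SL(E)$, then $N$ contains an $X$-conjugate of $\SL(E)$.
\end{itemize}
To see this, note that $X$ is semisimple over the prime field. So $N\cap X$ has an invariant complement $Y$, which is again a sum of copies of the same module. Now $N\cap(Y\rtimes\SL(E))$ is a complement to $Y$, and all such complements are $Y$-conjugate by Fact \ref{fact:H1}.

\begin{Proposition}\label{prop:SL}
Let $\epsilon>0$, let $n$ be sufficiently large, and let $V=\F^n$. If $G\leq\GL(V)$ and $|G|\geq q^{(1/2+\epsilon)n^2}$, then there is a decomposition $V=A\oplus B$ with $\dim A\geq\epsilon n$ and $\SL(A)\times1_B\leq G$.
\end{Proposition}
\begin{proof}
Take a composition series $0=V_0<\cdots<V_e=V$ for $G$, with factors $E_i$ of dimension $d_i$. Let $G_i$ be the group induced on $E_i$, and let $K_i\trianglelefteq G$ be the kernel of this action. Call $i$ \emph{large} if $d_i\geq\epsilon n$ and $G_i\geq\SL(E_i)$. For large $i$, a normal subgroup of $G$ either acts on $E_i$ by scalars or induces a group containing $\SL(E_i)$. Say that $j\neq i$ \emph{controls} $i$ if $K_j$ acts on $E_i$ by scalars.

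We claim that some large index is controlled by no other index. Suppose otherwise. Consider large $i$ and $j$ such that $j$ controls $i$, and let $Z\geq K_j$ consist of the elements of $G$ which are scalar on $E_i$. Since $G/Z$ is not abelian, the group induced by $Z$ on $E_j$ does not contain $\SL(E_j)$. So $Z$ is scalar on $E_j$. In particular $i$ controls $j$, and by symmetry the same elements of $G$ are scalar on $E_i$ and on $E_j$. Thus $G/Z$ lies between ${\rm PSL}$ and ${\rm PGL}$ in both dimensions $d_i$ and $d_j$, and comparing orders gives $d_i=d_j$. The large indices therefore fall into classes of mutually controlling indices of equal dimension. The index in a singleton class is controlled by one which is not large.

List the indices with the large ones last. Then $|G/\bigcap_iK_i|$ is the product over $i$ of the order of the group induced on $E_i$ by the intersection of the kernels listed before $i$. An index which is not large contributes at most $q^{d_i^2/2+cd_i}$ by Fact \ref{fact:irred}, or else has $d_i<\epsilon n$ and contributes at most $q^{d_i^2}\leq q^{d_i^2/2+\epsilon nd_i/2}$. A singleton class contributes at most $q$. In any other class, the first index contributes at most $q^{d_i^2}$ and each later one at most $q$. So every class contributes at most $\prod_iq^{d_i^2/2+1}$, the product being over its members. Since $|\bigcap_iK_i|\leq q^{(n^2-\sum d_i^2)/2}$, we obtain $|G|\leq q^{n^2/2+\epsilon n^2/2+(c+1)n}$. This is a contradiction, and the claim follows.

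Fix a large index $i$ controlled by no other, and put $E=E_i$. The group $\SL(E)$ is perfect, so the iterated commutator of the groups $K_j$, $j\neq i$, induces a group containing $\SL(E)$. Hence $G$ has a subgroup which induces exactly $\SL(E)$ on $E$ and is trivial on every other $E_j$. Let $N$ be a minimal such subgroup. Then $N$ is perfect. So $N$ acts trivially on every module on whose composition factors it acts trivially, and in particular on $V/V_i$.

On $V/V_{i-1}$ the group $N$ thus acts as a subgroup of $\Hom(V/V_i,E)\rtimes\SL(E)$. By $(*)$ and minimality, $N$ fixes pointwise a complement $B/V_{i-1}$ of $E$. The composition factors of $B$ are trivial, so $N$ fixes $B$ pointwise. As $V/B\cong E$, we may now view $N$ as a subgroup of $\Hom(E,B)\rtimes\SL(E)$. A second application of $(*)$ gives a complement $A$ of $B$ with $\SL(A)\times1_B\leq N$.
\end{proof}

\section{A dividing line: slow properties}\label{sec:line}

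Call $\calH$ \emph{slow} if it is not in case (3) of Theorem \ref{thm:main}, that is, if there is $\epsilon>0$ with $|\calH_n|\leq q^{(1/2-2\epsilon)n^2}$ for infinitely many $n$. {\bf In this section $\calH$ is slow and $\epsilon$ is fixed in this way.} Our aim is Proposition \ref{prop:boxes}, which describes the relations in any model of $T_\calH$.

The $\GL_n(q)$-orbit of $\calM\in\calH_n$ lies in $\calH_n$, so $|\Aut(\calM)|\geq q^{n^2}/(4|\calH_n|)$. Proposition \ref{prop:SL} now gives the only consequence of slowness that this section uses.
\begin{itemize}
\item[$(\dagger)$] For infinitely many $n$, every $n$-dimensional $\calM\in\calH$ has a decomposition $M=A\oplus B$ with $\dim A\geq\epsilon n$ and $\SL(A)\times1_B\leq\Aut(\calM)$.
\end{itemize}

\subsection{Preliminaries}

\begin{Definition}
Let $v$ be a vector of a linear $\calL$-structure and $\phi$ a functional on it. The pair $(v,\phi)$ is \emph{good} if $\phi(v)=0$ and $x\mapsto x+\lambda\phi(x)v$ is an automorphism for every $\lambda\in\F$.
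\end{Definition}

\begin{Lemma}\label{lem:good}
\begin{enumerate}[(a)]
\item For fixed $v$, the $\phi$ with $(v,\phi)$ good form a subspace. For fixed $\phi$, the $v$ with $(v,\phi)$ good form a subspace.
\item A good pair $(v,\phi)$ remains good in any substructure containing $v$.
\item If $(v,\phi')$ and $(v',\phi)$ are good, $\phi'(v')\neq0$ and $\phi(v)=0$, then $(v,\phi)$ is good.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), compose the automorphisms. For (b), they preserve every subspace containing $v$. For (c), let $X(x)=\phi'(x)v$ and $Y(x)=\lambda\phi(x)v'$. Then $X^2=Y^2=YX=0$, so $(1+X)(1+Y)(1-X)(1-Y)=1+XY$. Finally, $XY(x)=\lambda\phi'(v')\phi(x)v$.
\end{proof}

\begin{Definition}
Let $B$ and $S$ be finite vector spaces. Let $W=B\oplus S^{(\N)}$ be the space of sequences $x=(b;x_1,x_2,\ldots)$ with $b\in B$, $x_i\in S$ and almost all $x_i$ zero. A model $\calW\models T_\calH$ with universe $W$ is an \emph{indiscernible space} with \emph{base} $B$ and \emph{width} $s=\dim S$ if every strictly increasing map of positions $\N\to\N$ induces an embedding $\calW\to\calW$ fixing $B$.
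\end{Definition}

We write $W_m=B\oplus S^m$ for the subspace using the first $m$ positions. For $e\in S$, the vector $e^{(i)}$ has $e$ in position $i$ and is zero elsewhere. More generally, for a word $c=(c_1,\ldots,c_g)\in S^g$, the vector $c^{(i)}$ has $c$ in the \emph{window} $[i,i+g-1]$ and is zero elsewhere. For $\psi\in S^*$, the functional $\psi^{(j)}$ is $x\mapsto\psi(x_j)$. For a functional $\phi$, we write $\phi_j\in S^*$ for its restriction to position $j$.

\begin{Lemma}\label{lem:span}
Let $(\abar_i)_{i\in\N}$ be a sequence of $a$-tuples in a model of $T_\calH$, indiscernible over a finite set $B_0$. Then $B_0$ and the $\abar_i$ span an indiscernible space $B\oplus S^{(\N)}$ with $B_0\subseteq B$. For any basis $e_1,\ldots,e_s$ of $S$ there is a basis $\ell_1,\ldots,\ell_a$ of the linear forms such that $\ell_u(\abar_i)=e_u^{(i)}$ for $u\leq s$, while for $u>s$ the vector $\ell_u(\abar_i)$ lies in $B$ and does not depend on $i$.
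\end{Lemma}
\begin{proof}
Let $\Lambda$ be the space of forms $\ell$ with $\ell(\abar_1)=\ell(\abar_2)$, and let $S$ be a complement of $\Lambda$. Let $B$ be spanned by $B_0$ and the values $\ell(\abar_1)$, $\ell\in\Lambda$. The sequence is still indiscernible over $B$. We need only check that a relation $\sum_{i\leq m}\ell^i(\abar_i)=b$, with $\ell^i\in S$ and $b\in B$, forces $\ell^m=0$. Replacing $\abar_m$ by $\abar_{m+1}$ and subtracting gives $\ell^m\in\Lambda\cap S=0$.
\end{proof}

\subsection{Transvections of indiscernible spaces}

The transvections given by $(\dagger)$ may involve all positions of $W_m$. We now shorten them, so that they no longer depend on $m$.

\begin{Lemma}\label{lem:short}
Let $\calW$ be an indiscernible space of width $s\geq1$. Then there are $\psi\in S^*$ and a word $c\in S^g$, for some $g$, such that $\psi(c_u)\neq0$ for some $u$, and $(c^{(i)},\psi^{(j)})$ is good in $\calW$ whenever $j\notin[i,i+g-1]$.
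\end{Lemma}
\begin{proof}
We use the following operation. If $(v,\phi)$ is good in $W_m$ and $v_l=0$, then \emph{deleting position $l$} from both $v$ and $\phi$ gives a good pair in $W_{m-1}$. This holds by Lemma \ref{lem:good}(b), since closing the gap is an isomorphism from $\{x\in W_m:x_l=0\}$ to $W_{m-1}$.

For $n$ as in $(\dagger)$, apply $(\dagger)$ to an $n$-dimensional space between $W_m$ and $W_{m+1}$, for the appropriate $m$. Intersect the first summand with $W_m$, and restrict to $W_m$ the functionals which vanish on the second summand. For infinitely many $m$ this gives subspaces $A\leq W_m$ and $\Phi\leq W_m^*$ such that
\begin{itemize}
\item $\dim A\geq\epsilon m/2$, and no nonzero vector of $A$ is killed by all of $\Phi$;
\item every $(v,\phi)\in A\times\Phi$ with $\phi(v)=0$ is good in $W_m$.
\end{itemize}
Fix $g\geq2$ with $s/g<\epsilon/2$. Let $t\in\N$ be arbitrary, and take such an $m$ which is large in terms of $t$.

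\emph{Choosing a vector.} Let $J=[t+1,m-t-1]$. For $j\in J$ put $D_j=\{\phi_{j+1}-\phi_j:\phi\in\Phi\}$. For each $\psi\in\bigcup_{j\in J}D_j$, \emph{mark} the least and the greatest $j\in J$ with $\psi\in D_j$, and for each of these fix a \emph{witness} $\phi\in\Phi$ with $\phi_{j+1}-\phi_j=\psi$. Mark also the endpoints of $J$. There are at most $2q^s+2$ marked positions. A \emph{gap} is the set of positions strictly between two consecutive marked positions. Impose the following linear conditions on $v\in A$.
\begin{enumerate}[(i)]
\item The $B$-component of $v$ is zero, and every witness kills $v$.
\item $v_l=0$ if $g$ divides $l$, or if $l$ is within distance $t+g+2$ of a marked position.
\item $\sum_{l\in I}v_l=0$ for every gap $I$.
\end{enumerate}
There are at most $sm/g+O_t(1)$ conditions, so some $v\neq0$ satisfies them all. By (i) and (ii), $v$ is supported on the gaps.

Choose $\phi\in\Phi$ with $\phi(v)\neq0$. Then $\sum_{l\in I}\phi_l(v_l)\neq0$ for some gap $I$. With $l_0=\min I$, condition (iii) gives
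$$
0\neq\sum_{l\in I}(\phi_l-\phi_{l_0})(v_l)=\sum_{l\in I}\ \sum_{j=l_0}^{l-1}(\phi_{j+1}-\phi_j)(v_l).
$$
So there are $j_0,l\in I$ and $\psi\in D_{j_0}$ with $\psi(v_l)\neq0$. The two positions $j^-\leq j_0\leq j^+$ marked for $\psi$ are not in $I$, so $j^-<l<j^+$.

By (ii), $l$ lies strictly between consecutive multiples $l'$ and $l'+g$ of $g$, and moreover $j^-+t+2<l'$ and $l'+g<j^+-t-2$. Define
$$
w=(v_{l'+1},\ldots,v_{l'+g-1})\in S^{g-1}\qquad\text{and}\qquad c=(w,0)-(0,w)\in S^g.
$$
If $u$ is least with $\psi(w_u)\neq0$, then $\psi(c_u)\neq0$.

\emph{Shortening.} Let $j\in\{j^-,j^+\}$, and let $\phi'$ be the witness for $\psi$ at $j$. By (i), the pair $(v,\phi')$ is good. Since $v_j=v_{j+1}=0$, we may delete position $j$, or instead position $j+1$. The two resulting pairs have the same vector $v'$, and their functionals differ by $\psi^{(j)}$. So $(v',\psi^{(j)})$ is good in $W_{m-1}$, by Lemma \ref{lem:good}(a).

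The vector $v'$ still contains the block $(0,w,0)$. We may delete the first zero of this block, or instead the last. The two resulting pairs have the same functional, and their vectors differ by a copy of $c$. So a pair $(c^{(i)},\psi^{(j')})$ is good in $W_{m-2}$. Here $j'$ is to the left of the window if $j=j^-$, and to the right if $j=j^+$. In both cases there are at least $t$ further positions before, between and after the window and $j'$. Deleting some of these shows that $(c^{(i)},\psi^{(j)})$ is good in $W_t$ whenever the window and $j$ are disjoint and lie in $[t]$.

There are finitely many possibilities for $(\psi,c)$, since $g$ does not depend on $t$. So one of them works for infinitely many $t$, and hence in $\calW$.
\end{proof}

Call a linear $\calL$-structure \emph{coset-determined} if each of its relations is a Boolean combination of conditions $\ell(\xbar)\in b+U$, where $\ell$ is a linear form, $b$ is a vector and $U$ is a subspace. At this stage $U$ need not be definable.

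\begin{Lemma}\label{lem:cosets}
Every indiscernible space is coset-determined.
\end{Lemma}
\begin{proof}
We use induction on the width $s$. If $s=0$ the space is finite, and we can take $U=0$. Otherwise take $\psi$ and $c$ from Lemma \ref{lem:short}. Let $C$ be the span of all the $c^{(i)}$, and let $K=B\oplus(\ker\psi)^{(\N)}$. The map $x\mapsto\sum_j\psi(x_j)X^{j-1}$ identifies $W/K$ with $\F[X]$, and sends $c^{(i)}$ to $X^{i-1}h$ for a fixed nonzero polynomial $h$. Hence $W=C\oplus K'$, where $K'=K+W_{\deg h}$.

We claim that $(v,\phi)$ is good whenever $v\in C$ and $\phi$ vanishes on $K$ and on $v$. It suffices to check this on each $W_m$ containing $v$, so we may assume that $\phi$ is a finite linear combination of the $\psi^{(j)}$. Write $v$ as a finite linear combination of shifts of $c$, and take $i$ beyond all positions involved in these two combinations. Choose $j$ with $\psi^{(j)}(c^{(i)})\neq0$, so that $j\geq i$. Both $(v,\psi^{(j)})$ and $(c^{(i)},\phi)$ are good by Lemma \ref{lem:good}(a). The claim follows from Lemma \ref{lem:good}(c).

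Thus every transvection of $C$, extended by the identity on $K'$, is an automorphism. As $C$ has infinite dimension, the group they generate is transitive on linearly independent tuples from $C$ of any given length.

Choose $m\geq\deg h$ with $\dim(C\cap W_m)\geq r$. Then $K+W_m$ is an indiscernible space with base $W_m$ and width $s-1$, so it is coset-determined by induction. Let $\rho:W\to K'$ be the projection along $C$, and let $R\in\calL$. Divide the tuples $\xbar$ into finitely many classes according to the linear relations among their $C$-components, that is, according to which conditions $\ell(\xbar)\in K'$ hold. For each class fix a tuple $\abar$ from $C\cap W_m$ with exactly these linear relations. By the previous paragraph, on this class
$$
R(\xbar)\iff R(\abar+\rho(\xbar)).
$$
The tuple on the right lies in $K+W_m$. So the right side is a Boolean combination of conditions $\ell(\xbar)\in\rho^{-1}(b-\ell(\abar)+U)$, and each of these preimages is a coset or is empty.
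\end{proof}

Recall that a formula $\theta(\xbar;\ybar)$ is \emph{stable} if no model of $T_\calH$ contains tuples $\abar_i,\bbar_i$, $i\in\N$, such that $\theta(\abar_i;\bbar_j)$ holds exactly when $i<j$.

\begin{Corollary}\label{cor:stable}
Every formula is stable. Consequently, in an indiscernible space every finitary permutation of the positions is an automorphism.
\end{Corollary}
\begin{proof}
Suppose $\abar_i,\bbar_i$ witness that $\theta$ is unstable. By Ramsey's theorem and compactness we may assume that $(\abar_i\bbar_i)_{i\in\N}$ is indiscernible. On its span, by Lemmas \ref{lem:span} and \ref{lem:cosets}, $\theta$ is a Boolean combination of conditions $\ell(\xbar)+\ell'(\ybar)\in b+U$. Evaluated at $(\abar_i,\bbar_j)$, each condition is an equation $f(i)=f'(j)$ in $W/U$. Pass to a subsequence on which each equation has one truth value for all $i<j$, and one for all $i>j$. If an equation holds for all $i<j$, or for all $i>j$, then it holds for all $i,j\geq2$. So its two truth values agree. The same then holds for $\theta$, a contradiction.

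The second assertion is the standard fact that, when all formulas are stable, indiscernible sequences are indiscernible sets \cite[Theorem II.2.13]{Shelah}. Its proof introduces no quantifiers.
\end{proof}

With this symmetry we can move the coordinates of an indiscernible sequence one at a time.

\begin{Lemma}\label{lem:coords}
For every indiscernible space there is a basis $e_1,\ldots,e_s$ of $S$ with the following property. For each $u\in[s]$ and $\lambda\in\F$, the type of $(e_1^{(3)},\ldots,e_s^{(3)})$ over $B$ is unchanged when $\lambda(e_u^{(2)}-e_u^{(1)})$ is added to its $u$-th entry.
\end{Lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Take $\psi$ and $c$ from Lemma \ref{lem:short}. Choose $l$ with $\psi(c_l)\neq0$, and put $e=c_l/\psi(c_l)$. Conjugate the good pair $(c^{(1)},\psi^{(g+2)})$ by the transposition of positions $l$ and $g+1$, and subtract. This shows that $(e^{(l)}-e^{(g+1)},\psi^{(g+2)})$ is good. By Corollary \ref{cor:stable}, $(e^{(i)}-e^{(i')},\psi^{(j)})$ is then good for all distinct $i,i',j$. The corresponding automorphisms fix $K=B\oplus(\ker\psi)^{(\N)}$ pointwise and send $e^{(j)}$ to $e^{(j)}+\lambda(e^{(i)}-e^{(i')})$. So the assertion for $u=1$ holds with $e_1=e$ and any basis $e_2,\ldots,e_s$ of $\ker\psi$.

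Both $e^{(i)}$ and $e^{(j)}$ can be sent to $e^{(i)}+e^{(j)}-e^{(i')}$ by such automorphisms. Hence all the $e^{(j)}$ are conjugate under automorphisms fixing $K$ pointwise. It follows that every finitary permutation of the positions agrees on $K$ with an automorphism fixing $e^{(3)}$. So $K\oplus\F e^{(3)}$ is an indiscernible space with base $B\oplus\F e^{(3)}$ and width $s-1$. The induction hypothesis, applied to it, gives $e_2,\ldots,e_s$.
\end{proof}

\subsection{Definable subspaces}

We now pass from indiscernible spaces to an arbitrary infinite model $\calM\models T_\calH$. By Corollary \ref{cor:stable} we may use the following standard results of local stability theory.

\begin{Fact}[{see \cite[Chapter 1, \S\S2--3]{Pillay}}]\label{fact:stab}
Let $\theta(\xbar;\ybar)$ be a stable formula, possibly with parameters from $M$, and let $p(\xbar)$ and $p'(\ybar)$ be complete types over $M$.
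\begin{enumerate}[(a)]
\item The set $d_p\theta=\{\bbar\in M^{|\ybar|}:\theta(\xbar;\bbar)\in p\}$ is defined by a Boolean combination of formulas $\theta(\abar;\ybar)$ with $\abar$ from $M$.
\item Let $d_{p'}\theta=\{\abar\in M^{|\xbar|}:\theta(\abar;\ybar)\in p'\}$. Then $d_p\theta\in p'$ if and only if $d_{p'}\theta\in p$.
\item Every point of the Stone space of complete $\theta$-types over $M$ has finite Cantor--Bendixson rank.
\end{enumerate}
\end{Fact}

Here a definable set is said to belong to a type if its defining formula does. Fix $R\in\calL$, of arity $a$. For a complete type $p(\xbar)$ over $M$ in $a$ variables, consider the group
$$
\Stab(p)=\{\gbar\in M^a:\text{for all }\cbar\in M^a,\ R(\xbar+\gbar+\cbar)\in p\iff R(\xbar+\cbar)\in p\}.
$$
A \emph{box} is a coset of a subspace $G=\{\gbar\in M^a:\ell_u(\gbar)\in U_u\text{ for all }u\in[a]\}$, where the $\ell_u$ are linear forms and the $U_u$ are definable subspaces of $M$.

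\begin{Lemma}\label{lem:box}
Every such type $p$ contains a box $\bbar+G$ with $G\leq\Stab(p)$.
\end{Lemma}
\begin{proof}
Let $\theta(\xbar;\ybar)=R(\xbar+\ybar)$. By Fact \ref{fact:stab}(c), some Boolean combination $\chi(\xbar)$ of instances of $\theta$ isolates the $\theta$-type of $p$ among the $\theta$-types of the same rank. Translations act on the space of $\theta$-types by homeomorphisms, so they preserve rank. Therefore
\begin{equation}\label{eq:stab}
\gbar\in\Stab(p)\iff\chi(\xbar+\gbar)\in p.
\end{equation}

Every atomic formula in $\xbar$ over $M$ is equivalent to an instance of one of the finitely many formulas $\ell(\xbar)+y=0$ and $R'(\ell^1(\xbar)+y_1,\ldots,\ell^b(\xbar)+y_b)$, where $R'\in\calL$. Let $B_0\subseteq M$ be a finite set containing the parameters of $\chi$, and those of the definitions given by Fact \ref{fact:stab}(a) for these formulas. Then $d_p\xi$ is definable over $B_0$ for every formula $\xi$ over $B_0$. By (\ref{eq:stab}), so is $\Stab(p)$.

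Choose $\abar_1,\abar_2,\ldots\in M^a$ so that $\abar_i$ realizes the restriction of $p$ to $B_0\cup\abar_1\cup\cdots\cup\abar_{i-1}$. This is possible because a type over a finite set is equivalent to a single formula. Since $p$ is definable over $B_0$, the sequence is indiscernible over $B_0$. Apply Lemma \ref{lem:span}, with the basis of $S$ from Lemma \ref{lem:coords}, to obtain forms $\ell_1,\ldots,\ell_a$. For $y\in M$, let $\zbar_u(y)\in M^a$ be the tuple on which $\ell_u$ takes the value $y$ and the other $\ell_{u'}$ vanish. Put
$$
U_u=\{y\in M:\zbar_u(\lambda y)\in\Stab(p)\text{ for all }\lambda\in\F\}.
$$
These are subspaces definable over $B_0$, and the corresponding subspace $G\leq M^a$ is contained in $\Stab(p)$.

Let $y_u=\ell_u(\abar_2-\abar_1)$. For $u>s$ we have $y_u=0$. For $u\leq s$ and $\lambda\in\F$, Lemma \ref{lem:coords} shows that $\abar_3+\zbar_u(\lambda y_u)$ has the same type over $B_0$ as $\abar_3$, so it satisfies $\chi$. By the choice of $\abar_3$, the formula $\chi(\xbar+\zbar_u(\lambda y_u))$ is in $p$. So $y_u\in U_u$ by (\ref{eq:stab}). We have shown that $\abar_2\in\abar_1+G$. By the choice of $\abar_2$, the box $\abar_1+G$ belongs to $p$.
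\end{proof}

The next argument is a local form of that of \cite{HP}.

\begin{Proposition}\label{prop:boxes}
In an infinite model of $T_\calH$, each relation of $\calL$ is a Boolean combination of conditions $\ell(\xbar)\in b+U$ in which $U$ is a definable subspace.
\end{Proposition}
\begin{proof}
By compactness it suffices to show that two types $p$ and $p'$ which contain the same boxes agree on $R(\xbar)$. Let $X\in p$ and $X'\in p'$ be the boxes given by Lemma \ref{lem:box}. Both belong to $p$, so there is $\bbar\in X\cap X'$. Consider the formula $\xi(\xbar;\ybar)=R(\xbar+\ybar-\bbar)$.

For $\cbar\in X$ we have $\cbar-\bbar\in\Stab(p)$. So $\cbar\in d_p\xi$ if and only if $R\in p$. As $X\in p'$, it follows that $d_p\xi\in p'$ if and only if $R\in p$. In the same way, $d_{p'}\xi\in p$ if and only if $R\in p'$. Now apply Fact \ref{fact:stab}(b).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:proof}

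It remains to arrange the subspaces of Proposition \ref{prop:boxes} in a flag, and to transfer the result to finite structures. Because these subspaces are defined without quantifiers, they can be seen in finite substructures, and this gives lower bounds on the speed. Say that $U$ is \emph{almost contained} in $U'$ if $U/(U\cap U')$ is finite.

\begin{Lemma}\label{lem:lower}
Let $\calM\models T_\calH$.
\begin{enumerate}[(a)]
\item If there are definable subspaces $0=U_0<\cdots<U_k=M$ with every $U_i/U_{i-1}$ infinite, then $|\calH_n|\geq q^{(1-\frac1k)n^2/2-O(n)}$.
\item If there are definable subspaces $U$ and $U'$, neither almost contained in the other, then $|\calH_n|\geq q^{n^2/2-O(n)}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $B$ be the span of the parameters, write $M=B\oplus M'$, and put $m=n-\dim B$. An injective linear map $f:\F^m\to M'$ pulls $\calM$ back to a member of $\calH$ on $B\oplus\F^m$. This member determines the preimage under $f$ of every set definable over $B$. So it suffices to count the possible tuples of preimages of the given subspaces. The quotients assumed to be infinite remain so after intersecting the subspaces with $M'$.

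In (a), every $k$-step flag in $\F^m$ occurs, and (\ref{eq:flags}) applies. In (b), let $X$ and $X'$ be complements of $U\cap U'\cap M'$ in $U\cap M'$ and in $U'\cap M'$. They are infinite, and $X\oplus X'$ meets $U$ in $X$ and $U'$ in $X'$. So every pair of complementary subspaces of $\F^m$ occurs. There are at least $q^{2\lfloor m/2\rfloor\lceil m/2\rceil}$ such pairs.
\end{proof}

Suppose that $\calH$ is slow and has members of unbounded dimension. Then $T_\calH$ has an infinite model. Let $k(\calH)\geq1$ be the greatest length of a chain as in Lemma \ref{lem:lower}(a), over all models of $T_\calH$. It is finite by that lemma.

\begin{Proposition}\label{prop:uniform}
Let $\calH$ be as above and let $k=k(\calH)$. There is $t$ such that every finite linear $\calL$-structure whose proper substructures all lie in $\calH$ is determined by a $(k,t)$-frame.
\end{Proposition}
\begin{proof}
Suppose that $\calM_t$ is a counterexample for each $t$. Then $\dim M_t>t$, since otherwise we could take $V_0=M_t$ and $\pi$ injective. So a nonprincipal ultraproduct $\calM$ of the $\calM_t$ is an infinite model of $T_\calH$.

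Take the finitely many definable subspaces given by Proposition \ref{prop:boxes} for $\calM$, together with $0$ and $M$. By Lemma \ref{lem:lower}(b), almost containment is a total preorder on them. Number its classes $0,\ldots,k'$ in increasing order, and let $U_i$ be the intersection of all the subspaces in the classes $i,\ldots,k'$. Then $0=U_0\leq\cdots\leq U_{k'}$ are definable, and $U_i$ has finite codimension in every subspace of class $i$. The quotients $U_i/U_{i-1}$ are infinite, so $k'\leq k$. A coset of a subspace of class $i$ is a finite union of cosets of $U_i$. Hence there is a subspace $B$, of finite dimension $d$, such that
\begin{itemize}
\item[$(\ddagger)$] $0=U_0\leq\cdots\leq U_{k'}$ are subspaces, $M=B+U_{k'}$, and each relation of $\calL$ is a Boolean combination of conditions $\ell(\xbar)\in b+U_i$ with $b\in B$.
\end{itemize}
Once the defining formulas and the Boolean combinations are fixed, $(\ddagger)$ is a first-order statement about finitely many parameters. By \L o\'s's theorem it holds in $\calM_t$, with $\dim B=d$, for some $t\geq(k+1)d$.

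Working in this $\calM_t$, put $V_i=B+U_i$ for $i\leq k'$, and $V_i=M_t$ for $k'<i\leq k$. Extend each quotient map $V_i\to V_i/U_i$ to a linear map $\pi_i$ on $M_t$, and let $\pi=(\pi_0,\ldots,\pi_{k'})$. Its target embeds in $\F^t$, and it is injective on $V_0=B$. For $b\in B$, we have $x\in b+U_i$ exactly when $x\in V_i$ and $\pi_i(x)=\pi_i(b)$. So this $(k,t)$-frame determines $\calM_t$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm:main} and \ref{thm:structure}.}
The three cases are mutually exclusive. If $\calH$ is not slow then (3) holds, and by Lemma \ref{lem:upper}, $\calH$ is not $k$-flagged for any $k$. If the members of $\calH$ have bounded dimension, then (1) holds with $P=0$, $\calH$ is $1$-flagged, and the minimal forbidden substructures have bounded dimension.

In the remaining case let $k=k(\calH)$. By Proposition \ref{prop:uniform}, $\calH$ is $k$-flagged. If $k=1$, then Proposition \ref{prop:poly} gives (1). If $k\geq2$, then Lemmas \ref{lem:upper} and \ref{lem:lower}(a) give (2), and show that $\calH$ is not $(k-1)$-flagged. Finally, by Proposition \ref{prop:uniform} the minimal forbidden substructures are determined by $(k,t)$-frames for a single $t$. None embeds in a non-isomorphic one, so by Lemma \ref{lem:wqo} there are finitely many up to isomorphism. \qed

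\section{The range above the last jump}\label{sec:above}

In this section we prove Theorem \ref{thm:sharp}. To pass the exponent $1/2$ by a prescribed amount, we place a sparse $3$-uniform hypergraph on the levels of a complete flag. For a class $\calG$ of hypergraphs, $\calG_n$ is the set of its members with vertex set $[n]$.

\begin{Lemma}\label{lem:hyper}
For all real $0\leq a\leq b$ there is a hereditary class $\calG$ of $3$-uniform hypergraphs such that $n^{-2}\log_q|\calG_n|$ has lower limit $a$ and upper limit $b$.
\end{Lemma}
\begin{proof}
For $n\geq2$ put $u=\log\log(n+16)$, and define
$$
\gamma(n)=a+(b-a)\sin^2(\log u)+u^{-1/2},\qquad f(n)=\frac{\gamma(n)n^2}{\log_qn}=n^{2-o(1)}.
$$
Then $\gamma$ has lower limit $a$ and upper limit $b$, and $\gamma(m)/\gamma(n)\to1$ uniformly for $\sqrt n\leq m\leq n$. Choose $m_0\geq3$ with $f(m)\geq6m$ for all $m\geq m_0$. Let $\calG$ consist of the hypergraphs in which every set of $m\geq m_0$ vertices spans at most $f(m)$ edges. We show that $|\calG_n|=n^{(1+o(1))f(n)}=q^{(1+o(1))\gamma(n)n^2}$. The upper bound follows by counting hypergraphs with at most $f(n)$ edges.

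For the lower bound, fix $0<\eta<1$ and choose a hypergraph on $[n]$ uniformly among those with $\lfloor(1-\eta)f(n)\rfloor$ edges. The number of edges in a given $m$-set is hypergeometric, and its mean $\mu$ satisfies
$$
\frac{\mu}{f(m)}\leq(1-\eta)\,\frac{\gamma(n)}{\gamma(m)}\cdot\frac{m\log m}{n\log n}.
$$
Let $n$ be large. If $m_0\leq m\leq\sqrt n$, then this ratio is at most $n^{-1/2+o(1)}$. The set then spans more than $f(m)$ edges with probability at most $(e\mu/f(m))^{f(m)}\leq n^{-f(m)/3}\leq n^{-2m}$. If $m>\sqrt n$, then the ratio is at most $1-\eta/2$, and Chernoff's inequality bounds the probability by $\exp(-\Omega_\eta(f(m)))\leq n^{-2m}$. By a union bound the random hypergraph lies in $\calG$ with probability $1-o(1)$. So $|\calG_n|\geq n^{(1-\eta-o(1))f(n)}$, and $\eta$ was arbitrary.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sharp}.}
For the first assertion, let $\calH$ consist of the spaces with one unary relation of the form $X=\bigcup_{i\text{ odd}}(V_i\setminus V_{i-1})$, where $0=V_0\leq\cdots\leq V_k$ is a $k$-step flag. This property is hereditary and $k$-flagged. A flag with strict inclusions can be recovered from $X$: for $i\geq2$, the space $V_{i-1}$ is spanned by $V_i\setminus X$ if $i$ is odd, and by $V_i\cap X$ if $i$ is even. By (\ref{eq:flags}), $|\calH_n|=q^{(1-1/k)n^2/2+O(n)}$.

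For the second assertion, take $\calG$ from Lemma \ref{lem:hyper} with $a=\alpha-1/2$ and $b=\beta-1/2$. Given a complete flag $0=V_0<\cdots<V_n$ and $G\in\calG_n$, let $\lev(x)=\min\{i:x\in V_i\}$. Equip $V_n$ with the binary relation $\lev(x)\leq\lev(y)$, and with the ternary relation saying that $\{\lev(x),\lev(y),\lev(z)\}$ is an edge of $G$. Let $\calH$ be the class of all these structures.

The nonzero vectors of an $m$-dimensional subspace occupy exactly $m$ levels. So the substructure on it comes from the induced complete flag and the subhypergraph of $G$ induced on those levels, and $\calH$ is hereditary. The structure determines both the flag and $G$. Hence $|\calH_n|=[n]_q!\cdot|\calG_n|=q^{n^2/2+O(n)}|\calG_n|$, as required. \qed

\end{document}
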